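# A short proof of the fundamental theorem of partiality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanfranchi and Lemay's fundamental theorem says that restriction categories, local categories, bounded inclusion categories and bounded partial categories form equivalent 2-categories. We give a short, self-contained proof, for both lax and total transformations. The main simplification is to let a local category act on its own arrows by partial functions. This produces the required restriction category with no spans and no restriction axioms to verify. We also determine which of the equivalences can be strict.

## 1. Introduction

### Previous results

Cockett and Lack proved that split restriction categories are 2-equivalent to categories with a stable system of monics [CL, Theorem 3.4]. Lanfranchi and Lemay removed the splitting hypothesis. Their main theorem [LL, Theorem 12.10] and its unbounded companion [LL, Theorem 11.15] state that

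$$\mathsf{RCat}\simeq\mathsf{LCat}\simeq\mathsf{BNCat}\simeq\mathsf{BPCat},\qquad \mathsf{NCat}\simeq\mathsf{PCat},$$

with either lax or total 2-cells. Theirs is the only proof I know. The related theorems of Gould–Hollings [GH] and Haag–Lautenschlaeger–Tamusiunas [HLT] are one-dimensional, and describe restriction structures by constellations.

The proof in [LL] builds a restriction category of spans and verifies its axioms by pullback calculations. It extends this construction to functors and to both kinds of transformation, and then checks a unit, a counit and the triangle identities. With the other comparisons, it passes through 22 numbered statements, three of which leave part of the 2-categorical verification to the reader.

### What is new

The proof below consists of three lemmas and one proposition. It rests on three simplifications.

1. **Partial functions replace spans.** The restriction category belonging to a local category is found inside the category of sets and partial functions. Associativity and all four restriction axioms are inherited. One pullback proves closure under composition.
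2. **Only one direction is constructed on functors and transformations.** A functor or transformation between restriction categories can be read off from its image in the other setting. The span 2-functor, the unit, the counit and the triangle identities are therefore unnecessary.
3. **Partial categories are exactly the antisymmetric inclusion categories.** In these, inverse images are unique on the nose, so the comparisons of functors and transformations become immediate.

The word "2-equivalence" needs care. In the strict sense, the chain above is false with the definitions of [LL], because a local category may contain distinct objects that are included in each other. We prove that the whole chain consists of biequivalences with those definitions unchanged, and of strict 2-equivalences when such duplicates are excluded. Section 5, which is not needed for the proof, shows that this cannot be improved.

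**Credit.** The category $\Lambda X$ below is the category of total maps in the idempotent splitting of [CL]. It is used in [Cr] and [LL], and is related to the canonical extension of [GS]. The formula for $\Lambda$ on 2-cells and the translations in Lemmas 1 and 2 come from [LL]; everything needed about them is proved here. Acting on arrows is the classical idea of Cayley, Wagner–Preston and Yoneda, which [GS] uses for constellations.

## 2. Definitions and statement

We write $fg$ for "$f$, then $g$", and $G\circ F$ for composites of functors. Categories are small relative to a universe, and we assume choice. The definitions are those of [LL].

**Restriction categories ($\mathsf{RCat}$).** Each $f:A\to B$ has a restriction $\bar f:A\to A$, subject to

$$\text{(R1) }\bar ff=f,\qquad \text{(R2) }\bar f\bar g=\bar g\bar f,\qquad \text{(R3) }\bar g\bar f=\overline{\bar gf},\qquad \text{(R4) }f\bar g=\overline{fg}\,f.$$

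The basic example is sets and partial functions, where $\bar f$ is the partial identity on the domain of $f$. An arrow is *total* if $\bar f=1$. We call the arrows $\bar f$ *projections*. By R1 and R3, identities are total and projections satisfy $\bar a=a=aa$. The axioms also give

$$\overline{fg}\,\bar f=\overline{\bar ffg}=\overline{fg},\qquad \overline{f\bar g}=\overline{\overline{fg}\,f}=\overline{fg}\,\bar f=\overline{fg}.\tag{1}$$

The 1-cells are functors preserving restriction. A *lax* 2-cell $F\Rightarrow G$ is a family of total arrows $\varphi_A:FA\to GA$ such that

$$Ff\,\varphi_B=F\bar f\,\varphi_A\,Gf\qquad\text{for all }f:A\to B.\tag{2}$$

A *total* 2-cell is a natural family of total arrows. It satisfies (2), by naturality at $\bar f$ and at $f$.

**Inclusion categories ($\mathsf{NCat}$).** These are categories with a class of arrows, called *inclusions*, such that:

- (I1) identities are inclusions;
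- (I2) inclusions are monic;
- (I3) parallel inclusions are equal;
- (I4) inclusions are closed under composition;
- (I5) every inclusion has, along every arrow into its codomain, a pullback that is an inclusion;
- (I6) if $i$ and $mi$ are inclusions, so is $m$.

Write $U\le A$ if there is an inclusion $i_U^A:U\to A$. The category is *antisymmetric* if this preorder is. A pullback as in I5,

$$\begin{array}{ccc}P&\xrightarrow{\ p\ }&V\\ {\scriptstyle i_P^A}\downarrow\ \ &&\ \ \downarrow{\scriptstyle i_V^B}\\ A&\xrightarrow{\ f\ }&B\end{array}$$

is an *inverse image* of $V$ along $f$. The 1-cells preserve inclusions and pullbacks of inclusions. A natural transformation is *total* if its naturality squares at inclusions are pullbacks.

**Local categories ($\mathsf{LCat}$).** Each object $U$ has an arrow $\eta_U:U\to LU$, such that:

- (L1) $LLU=LU$ and $\eta_{LU}=1$;
- (L2) $\eta_U$ is monic;
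- (L3) along each arrow $N\to LU$, the arrow $\eta_U$ has a pullback $m:P\to N$ with $LP=LN$ and $m\eta_N=\eta_P$.

The 1-cells preserve $L$, $\eta$ and pullbacks of the $\eta_U$. A natural transformation is *total* if its naturality squares at the $\eta_U$ are pullbacks.

**Partial categories ($\mathsf{PCat}$).** The objects are preordered. For $f:A\to B$, $U\le A$ and $V\le B$, we are given

$$f{\downarrow}U:U\to B,\qquad f^*V\le A,\qquad f{\uparrow}V:f^*V\to V.$$

The following hold whenever they make sense:

- (P1) $f{\downarrow}A=f$;
- (P2) $(f{\downarrow}U){\downarrow}W=f{\downarrow}W$;
- (P3) $(f{\downarrow}U)g=(fg){\downarrow}U$;
- (P4) $f^*B=A$ and $f{\uparrow}B=f$;
- (P4′) $1_A^*U=U$ and $1_A{\uparrow}U=1_U$;
- (P5) $(f{\uparrow}V)^*W=f^*W$ and $(f{\uparrow}V){\uparrow}W=f{\uparrow}W$;
- (P6) $f^*(g^*W)=(fg)^*W$ and $(f{\uparrow}g^*W)(g{\uparrow}W)=(fg){\uparrow}W$;
- (P7) $(f{\downarrow}f^*V)^*V=f^*V$ and $(f{\downarrow}f^*V){\uparrow}V=f{\uparrow}V$;
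- (P8) $(fg){\downarrow}f^*V=(f{\uparrow}V)(g{\downarrow}V)$;
- (P9) if $U,W\le A$ and $m(1_A{\downarrow}W)=1_A{\downarrow}U$, then $U\le W$ and $m=1_W{\downarrow}U$.

(The displayed P9 in [LL] interchanges two letters and is ill-typed. We follow the prose after it.) The 1-cells preserve the order and the three operations. A natural transformation $\varphi:F\Rightarrow G$ is *total* if $\varphi_A^*(GU)=FU$ and $\varphi_A{\uparrow}GU=\varphi_U$ whenever $U\le A$.

In the last three settings, the *lax* 2-cells are all natural transformations.

**Boundedness ($\mathsf{BNCat}$, $\mathsf{BPCat}$).** An object $A$ is *maximal* if $A\le B$ implies $A=B$. An inclusion or partial category is *bounded* if each object lies below exactly one maximal object. The 1-cells must then also preserve maximal objects.

**Equivalences.** A 2-functor is a *biequivalence* if it is an equivalence on hom-categories and is surjective on objects up to equivalence. It is a *strict 2-equivalence* if it is an isomorphism on hom-categories and is surjective on objects up to isomorphism. The latter amounts to having an inverse up to 2-natural isomorphism [K, §1.11].

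> **Theorem.** Take either lax 2-cells throughout or total 2-cells throughout. There are biequivalences
> $$\mathsf{RCat}\xrightarrow{\ \Lambda\ }\mathsf{BPCat}\hookrightarrow\mathsf{BNCat}\hookrightarrow\mathsf{LCat},\qquad \mathsf{PCat}\hookrightarrow\mathsf{NCat},$$
> each a strict 2-functor and an isomorphism on hom-categories. Moreover:
>
> (a) $\Lambda$ is a strict 2-equivalence.
>
> (b) The other arrows become isomorphisms of 2-categories when inclusion and local categories are required to be antisymmetric.
>
> (c) There are strict 2-functors $S$ retracting $\mathsf{NCat}$ onto $\mathsf{PCat}$, and $\mathsf{LCat}$ and $\mathsf{BNCat}$ onto $\mathsf{BPCat}$, with 2-natural transformations $1\Rightarrow S$ whose components are equivalences.

The order on a local category in (b) is the one given by (4) below.

## 3. Partial and local categories as inclusion categories

We use the following **pullback test**. A commutative square $if=pj$, with $i$ and $j$ monic, is a pullback provided that $x$ factors through $i$ whenever $xf$ factors through $j$. Indeed, if $xf=yj$ and $x=zi$, then $zp=y$ because $j$ is monic, and $z$ is unique because $i$ is monic.

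**Lemma 1.** *$\mathsf{PCat}$ is isomorphic to the full sub-2-category of antisymmetric objects of $\mathsf{NCat}$. The same holds for $\mathsf{BPCat}$ and $\mathsf{BNCat}$.*

*Proof.* In an antisymmetric inclusion category, inverse images are unique. Indeed, the comparison between two of them and its inverse are inclusions by I6, hence identities by antisymmetry and I3.

Let $(f^*V,f{\uparrow}V)$ be the inverse image $(P,p)$, and put $f{\downarrow}U=i_U^Af$. Then P1–P3 follow from I1, I3 and I4. P8 follows from commutativity of the square, and P9 is I6. The other axioms follow from uniqueness:

- P4 and P4′ describe pullback squares with two parallel identities.
- P5 and P6 describe vertical and horizontal pasting of pullbacks.
- P7 holds because the monic $i_V^B$ pulls back along $(f{\uparrow}V)\,i_V^B$ to an identity, with other leg $f{\uparrow}V$.

Conversely, in a partial category put $i_U^A=1_A{\downarrow}U$. Then $f{\downarrow}U=i_U^Af$ by P3. Axiom I3 holds by construction, and I1, I4, I6 follow from P1, P2, P9.

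For $i=i_U^A$, P7 and P4′ give $i^*U=U$ and $i{\uparrow}U=1_U$. By P6 and P4, every $h:Z\to U$ therefore satisfies $(hi)^*U=Z$ and $(hi){\uparrow}U=h$. The second equation proves I2. Next, P8 with $g=1$ says that the square $i_{f^*V}^Af=(f{\uparrow}V)\,i_V^B$ commutes. Together with the first equation, this shows that

$$x:Z\to A\text{ factors through }i_U^A\iff x^*U=Z.\tag{3}$$

Since $x^*(f^*V)=(xf)^*V$, the square passes the pullback test, which proves I5. Finally, if $A\le U\le A$, then $1_A$ factors through $i_U^A$. Hence $A=1_A^*U=U$ by (3) and P4′, and the order is antisymmetric.

By uniqueness of inverse images, these constructions are mutually inverse. In both settings, a 1-cell is a functor preserving inclusions and inverse images. In both, totality says that the naturality square at each inclusion is an inverse image. Boundedness depends only on the order. ∎

A *set of tops* in an inclusion category is a set $T$ of objects such that each object lies below exactly one member of $T$.

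**Lemma 2.** *A local category is the same thing as an inclusion category with a set of tops. Its 1-cells are the inclusion 1-cells that preserve tops, and the two notions of totality agree.*

*Proof.* Given $T$, let $\eta_U:U\to LU$ be the inclusion of $U$ in its top. By I3, I4 and I6,

$$m:U\to V\text{ is an inclusion}\iff LU=LV\text{ and }m\eta_V=\eta_U.\tag{4}$$

L1 is clear, L2 is I2, and L3 follows from I5 and (4).

Given a local structure, define inclusions by (4) and put $T=\{U:LU=U\}$. Then I1, I4 and I6 are immediate, and I2 and I3 follow from L2. By L1, $\eta_U$ is an inclusion and $LU$ is the unique top above $U$. If $m:U\to V$ is an inclusion and $f:Z\to V$, then the pairs $(m,f)$ and $(\eta_U,f\eta_V)$ have the same cones, since $\eta_V$ is monic. They therefore have the same pullbacks, so L3 gives I5. By (4), the two constructions are mutually inverse.

Preserving $L$ and $\eta$ is equivalent to preserving tops and inclusions. The remark about cones shows that such a functor preserves pullbacks of all inclusions once it preserves those of the $\eta_U$. Finally, the naturality square at $\eta_U=m\eta_V$ is the pasting of those at $m$ and $\eta_V$. By pullback cancellation, totality need only be tested at the $\eta_U$. ∎

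Thus $\mathsf{BNCat}$ is the full sub-2-category of $\mathsf{LCat}$ in which the tops are exactly the maximal objects. Every antisymmetric local category has this property. A maximal $U$ equals $LU$, and if $A$ is a top with $A\le B$, then $A\le B\le LB=A$.

We now have all the hooked arrows of the theorem, and part (b). The next lemma removes duplicate objects. It proves (c), and hence that the hooked arrows are biequivalences.

**Lemma 3.** *Each object $C$ of $\mathsf{NCat}$ or $\mathsf{LCat}$ has an equivalence $r:C\to SC$ with $SC$ antisymmetric. Here $S$ is a strict 2-functor fixing the antisymmetric sub-2-category, and $r$ is 2-natural.*

*Proof.* Choose a representative $rU$ in each class of the equivalence relation $U\le V\le U$. In the local case, a class contains at most one top; choose it if there is one. Let $j:SC\to C$ be the full subcategory on the representatives, with the inherited inclusions and tops.

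The inclusion $u_U:U\to rU$ is inverse to the inclusion $rU\to U$. For $f:U\to V$, put $rf=u_U^{-1}fu_V$. Then $r\circ j=1$ and $u:1\cong j\circ r$. Both functors preserve inclusions and tops. Being equivalences of categories, they also preserve pullbacks. So $SC$ satisfies I5, by applying $r$ to an inverse image in $C$. It inherits the other axioms and is antisymmetric. Natural isomorphisms are total, so $r$ is an equivalence for either kind of 2-cell.

Put $SF=r\circ F\circ j$ and $S\alpha=r\circ\alpha\circ j$. Since $r\circ F$ has antisymmetric codomain, it sends each $u_U$ to an identity. Hence $SF\circ r=r\circ F$, and naturality of $\alpha$ at $u_U$ gives $S\alpha\circ r=r\circ\alpha$. These equations show that $S$ preserves composition and that $r$ is 2-natural. ∎

## 4. Restriction categories

It remains to prove (a). By Section 3, we may regard $\mathsf{BPCat}$ as the 2-category of antisymmetric inclusion categories with tops.

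**Proposition 4.** *There is a strict 2-equivalence $\Lambda:\mathsf{RCat}\to\mathsf{BPCat}$.*

*Proof.* **Step 1: the construction.** The objects of $\Lambda X$ are the projections of $X$. An arrow $a\to b$ is an arrow $f$ of $X$ with $\bar f=a$ and $fb=f$. These compose as in $X$, by (1), and the identity of $a$ is $a$.

The inclusions are the arrows whose underlying arrow is a projection. So an inclusion $a\to b$ has underlying arrow $a$, and it exists exactly when $ab=a$. This gives I1 and I3, and R2 gives antisymmetry. The projections $1_A$ form a set of tops. Moreover,

$$\text{following an arrow by an inclusion does not change its underlying arrow.}\tag{5}$$

This gives I2, I4 and I6. It also shows that an arrow $x$ into $b$ factors through $d\le b$ exactly when $xd=x$.

For I5, take $f:a\to b$ and $d\le b$. We claim that

$$f^*d=\overline{fd},\qquad f{\uparrow}d=fd.\tag{6}$$

We have $\overline{fd}\le a$ by (1), and the square commutes by R4. If $x:c\to a$ satisfies $xfd=xf$, then

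$$x\,\overline{fd}=\overline{xfd}\,x=\overline{xf}\,x=cx=x.$$

So the pullback test applies.

For a restriction functor $F$, let $\Lambda F$ apply $F$ to underlying arrows. It preserves inclusions, tops and the formulas (6), and this assignment respects composition and identities.

**Step 2: $\Lambda$ is bijective on 1-cells.** Let $H:\Lambda X\to\Lambda Y$ be a 1-cell. Since $H$ preserves tops, we can define $FA$ by $H(1_A)=1_{FA}$. For $f:A\to B$, let $Ff:FA\to FB$ be the arrow underlying $H(f:\bar f\to1_B)$.

By (5), $H$ acts as $F$ on the underlying arrow of every arrow of $\Lambda X$. Applied to identities, this gives $Ha=Fa$. Hence $F1_A=1_{FA}$ and $\overline{Ff}=H\bar f=F\bar f$.

For composable $f,g$ in $X$, the arrows $f{\uparrow}\bar g=f\bar g$ and $g:\bar g\to1$ are composable in $\Lambda X$, with composite $fg$. Since $H$ preserves composition and ${\uparrow}$,

$$F(fg)=F(f\bar g)\,Fg=Ff\,F\bar g\,Fg=Ff\,Fg.$$

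So $F$ is a restriction functor with $\Lambda F=H$. It is the only one, because its definition was forced.

**Step 3: $\Lambda$ is bijective on 2-cells.** For a lax 2-cell $\varphi:F\Rightarrow G$ and a projection $a$ on $A$, put $(\Lambda\varphi)_a=Fa\,\varphi_A$. This is an arrow $Fa\to Ga$, by (1) and by (2) with $f=a$. Its naturality at $f:a\to b$ is exactly (2).

Conversely, let $\alpha:\Lambda F\Rightarrow\Lambda G$ be natural. The arrows $\varphi_A=\alpha_{1_A}$ are total. Naturality at the inclusion $a\to1_A$ forces $\alpha_a=Fa\,\varphi_A$, and naturality at $f:\bar f\to1_B$ is then (2). So $\Lambda$ is bijective on lax 2-cells. It preserves their identities and both compositions, because $\alpha$ is determined by its components at tops, where $\Lambda\varphi$ is just $\varphi$.

By Lemma 2 and (6), $\Lambda\varphi$ is total exactly when $\overline{\varphi_A\,Ga}=Fa$ for every projection $a$. If $\varphi$ is natural, this holds, since $\overline{\varphi_A\,Ga}=\overline{Fa\,\varphi_A}=Fa$. Conversely, if it holds, then R1, (1) and (2) give

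$$\varphi_A\,Gf=\overline{\varphi_A\,G\bar f}\;\varphi_A\,Gf=F\bar f\,\varphi_A\,Gf=Ff\,\varphi_B.$$

So $\Lambda$ is also bijective on total 2-cells.

**Step 4: every $C$ in $\mathsf{BPCat}$ is isomorphic to some $\Lambda X$.** For an object $U$ of $C$, put

$$[U]=\{x\eta_U : x\text{ is an arrow with codomain }U\}.$$

For a top $A$, the set $[A]$ consists of all arrows into $A$. In general, $[U]\subseteq[LU]$. Since $\eta_U$ is monic, each $f:U\to V$ defines a partial function

$$\hat f:[LU]\rightharpoonup[LV],\qquad x\eta_U\longmapsto xf\eta_V,$$

with domain $[U]$ and image contained in $[V]$.

Let $X$ consist of the sets $[A]$, for tops $A$, and all the partial functions $\hat f$. It contains the identities $\widehat{1_A}$. It also contains the restriction of $\hat f$, which is $\widehat{1_U}$.

We check closure under composition. Since $\hat f=\widehat{f\eta_V}$, it is enough to consider $f:U\to B$ and $g:V\to D$, where $B=LV$ and $D$ are tops. The composite $\hat f\hat g$ is defined at $x\eta_U$ exactly when $xf$ factors through $\eta_V$. By the pullback property, this means $x=z\,i_{f^*V}^U$ for some $z$. In that case $x\eta_U=z\eta_{f^*V}$, and the value of the composite is $z(f{\uparrow}V)g$. Therefore

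$$\hat f\hat g=\widehat{(f{\uparrow}V)\,g}.$$

So $X$ is a subcategory of sets and partial functions that is closed under restriction. Hence it is a restriction category.

Define a functor $Q:C\to\Lambda X$ by $QU=\widehat{1_U}$ and $Qf=\hat f$. It preserves $L$ and $\eta$, since $\widehat{1_{LU}}$ is the identity of $[LU]$ and $\widehat{\eta_U}=\widehat{1_U}$.

- *$Q$ is bijective on objects.* Every projection of $X$ is some $\widehat{1_U}$. If $[U]=[V]$, then $\eta_U$ and $\eta_V$ factor through each other, so $U=V$ by (4) and antisymmetry.
- *$Q$ is faithful.* For $f:U\to V$ we have $\hat f(\eta_U)=f\eta_V$, and $\eta_V$ is monic.
- *$Q$ is full.* An arrow $QU\to QV$ is $\hat g$ for some $g:W\to LV$. Its domain is $[U]$, so $W=U$. Its image lies in $[V]$, so $g=\hat g(\eta_U)=f\eta_V$ for some $f:U\to V$. Then $\hat g=\hat f$.

Thus $Q$ is an isomorphism of local categories. This proves the proposition and the theorem. ∎

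## 5. The other equivalences cannot be strict

Let $K$ be the category with two objects and exactly one arrow in each hom-set. Make every arrow an inclusion and choose one object as the top. This is a local category. It is not antisymmetric, so it is not isomorphic to any $\Lambda X$. The isomorphism asserted in [LL, Proposition 4.18] is therefore only an equivalence in general. No other choice of 2-functors avoids this problem.

**Proposition 5.** *For either kind of 2-cell, no two of $\mathsf{RCat}$, $\mathsf{BNCat}$ and $\mathsf{LCat}$ are strictly 2-equivalent. Neither are $\mathsf{PCat}$ and $\mathsf{NCat}$.*

*Proof.* In each of these 2-categories, the one-arrow category $\mathbf 1$ is terminal. Call a 1-cell $\mathbf 1\to C$ a *point* of $C$. Points are tops in $\mathsf{BNCat}$ and $\mathsf{LCat}$, and objects in the other three. A strict 2-equivalence preserves terminal objects and induces bijections on points. It also preserves and reflects both isomorphisms and equivalences.

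*$\mathsf{RCat}$ against $\mathsf{BNCat}$ and $\mathsf{LCat}$.* In $\mathsf{RCat}$, invertible 2-cells are natural, by Step 3 and because natural isomorphisms are total. So an equivalence that is bijective on points is fully faithful and bijective on objects, hence an isomorphism. This fails in $\mathsf{BNCat}$ and $\mathsf{LCat}$. Take the three-element preorder $U\le U'\le U<A$, with every arrow an inclusion. Its equivalence $r$ from Lemma 3 is bijective on points but identifies $U$ and $U'$.

*$\mathsf{BNCat}$ against $\mathsf{LCat}$.* The local category $K$ has one point and is equivalent, but not isomorphic, to $\mathbf 1$. There is no such object in $\mathsf{BNCat}$. In a category equivalent to $\mathbf 1$, every inclusion is invertible, and its inverse is an inclusion by I6. Boundedness then makes every object maximal, so having one point means having one object.

*$\mathsf{PCat}$ against $\mathsf{NCat}$.* An object of $\mathsf{NCat}$ that has two points and is equivalent to $\mathbf 1$ has underlying category isomorphic to $K$. By I6, $K$ has exactly two inclusion systems: the identities, and all arrows. Both give objects equivalent to $\mathbf 1$, and only the first is antisymmetric. So there are two isomorphism classes of such objects in $\mathsf{NCat}$, and one in $\mathsf{PCat}$. ∎
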